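\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\,d\mathrm{vol}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
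\DeclareMathOperator{\diver}{div}

\title[Optimal stability exponents with boundary]{Optimal stability exponents for Yamabe minimizers on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borquez, Caju and Van Den Bosch proved that the deficit of Escobar's functional controls some power of the distance to its minimizers. We determine the optimal powers that occur: in every dimension $n\geq3$ they are exactly $2$ and the rational numbers greater than or equal to $4$. We also prove that the power is $2$ for an open and dense set of metrics, as those authors expected. Finally, we show that a minimizer has at most $2n-2$ degenerate directions, and that this bound is attained in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold, the conformal metrics of constant scalar curvature are the critical points of the Yamabe quotient, and the solution of the Yamabe problem shows that this quotient has a minimizer. The stability problem asks how far a function of almost minimal energy can be from the minimizers. On the round sphere, the deficit controls the square of the distance, by the inequality of Bianchi and Egnell \cite{BE}. On other closed manifolds, Engelstein, Neumayer and Spolaor \cite{ENS} obtained a power $2+\gamma$ from the \L ojasiewicz inequality, with $\gamma=0$ for generic conformal classes. Frank \cite{Fr} showed that the optimal power is $4$ for a product of a circle and a sphere studied in \cite{CCR}.

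This paper concerns Escobar's version of the problem \cite{E92}, in which one looks for a scalar-flat conformal metric whose boundary has constant mean curvature. Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\geq3$ with nonempty boundary. Put $c_n=\frac{4(n-1)}{n-2}$, $p=\frac{2(n-1)}{n-2}$ and
\[
\cE_g(u)=\int_M\big(c_n|\nabla u|^2+R_gu^2\big)\dv_g+2(n-1)\int_{\partial M}h_gu^2\,d\sigma_g,
\qquad Q(u)=\frac{\cE_g(u)}{\|u\|_{L^p(\partial M)}^2},
\]
where $R_g$ is the scalar curvature and $h_g$ is the mean curvature. The infimum of $Q$ is the conformal invariant $Q(M,\partial M)$. We work under the usual compactness condition
\begin{equation}\label{H}
-\infty<Q(M,\partial M)<Q(B^n,\partial B^n),\tag{H}
\end{equation}
where $B^n$ is the Euclidean ball. Let $\cM$ be the cone of positive minimizers, let $\cM_1$ consist of those with $\|u\|_{L^p(\partial M)}=1$, and set
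\[
d(u,\cM)=\frac{\inf_{v\in\cM}\|u-v\|_{H^1(M)}}{\|u\|_{H^1(M)}}.
\]
For the ball, quadratic stability follows from the work of Ho \cite{Ho}. The general case was treated by Borquez, Caju and Van Den Bosch.

\begin{thmA}[\cite{BCV}]
Assume \eqref{H} and $R_g\geq0$. There are $C>0$ and $\gamma\geq0$ such that
\begin{equation}\label{stab}
Q(u)-Q(M,\partial M)\geq C\,d(u,\cM)^{2+\gamma}
\end{equation}
for all nonnegative $u\in H^1(M)$ with nonzero trace.
\end{thmA}

This theorem does not say how large $\gamma$ is. Two questions are left open in \cite{BCV}: whether $\gamma>0$ is ever necessary, and whether $\gamma=0$ holds generically. Our main result answers the first by listing all the optimal exponents.

\begin{theorem}\label{thm:main}
Let $n\geq3$.
\begin{enumerate}
\item If $(M^n,g)$ satisfies \eqref{H}, there is a least number $\gamma=\gamma(M,g)\geq0$ for which \eqref{stab} holds with some $C>0$, and
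\[
\gamma(M,g)\in\{0\}\cup\big(\mathbb Q\cap[2,\infty)\big).
\]
\item Every number in this set equals $\gamma(M,g)$ for some scalar-flat manifold $(M,g)$ of dimension $n$ satisfying \eqref{H}.
\end{enumerate}
\end{theorem}

In particular, no exponent depending only on the dimension works in \eqref{stab}. The examples with $\gamma>0$ have non-integrable minimizers, whose existence was asked for in \cite{BCV}. Part (1) needs no sign condition on $R_g$, for the simple reason that a class with finite invariant contains a scalar-flat metric. The substance of the theorem is part (2).

For $v\in\cM_1$, the kernel of the second variation is
\[
K_v=\Big\{\phi\in H^1(M):\ \int_{\partial M}v^{p-1}\phi=0,\quad
\cE_g(\phi,\cdot)=(p-1)Q(M,\partial M)\int_{\partial M}v^{p-2}\phi\,(\cdot)\Big\}.
\]
The next theorem answers the second question.

\begin{theorem}\label{thm:generic}
Let $\cG$ be the set of smooth metrics on $M$ that satisfy \eqref{H} and for which $\cM_1$ is a single function $v$ with $K_v=\{0\}$. Then $\cG$ is open in the $C^2$ topology. It is dense in the $C^\infty$ topology among the metrics with $Q(M,\partial M)>-\infty$. Every $g\in\cG$ has $\gamma(M,g)=0$.
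\end{theorem}

Although the exponent is unbounded, the number of degenerate directions is not. The sharp bound is larger than the value $n$ found on the ball.

\begin{theorem}\label{thm:kernel}
Under \eqref{H}, every $v\in\cM_1$ satisfies $\dim K_v\leq2n-2$. Equality occurs in every dimension $n\geq3$.
\end{theorem}

\begin{corollary}\label{cor}
Under \eqref{H}, there is a finite union $\cS$ of compact embedded smooth discs of dimension at most $2n-2$ in $\{u\in H^1(M):\|u\|_{L^p(\partial M)}=1\}$ such that
\[
Q(u)-Q(M,\partial M)\geq C\,d(u,\R_+\cS)^2
\]
for all nonnegative $u$ with nonzero trace. The number $2n-2$ cannot be lowered.
\end{corollary}

Let us describe the examples. The polynomial $y^2\big((y-\xi^\alpha)^2+\xi^{2\beta}\big)$, with $\beta\geq\alpha\geq1$, vanishes on a line and has \L ojasiewicz exponent $2+2\beta/\alpha$. To reproduce it we need an exact curve of minimizers along which the transverse behavior varies, so the curve cannot be an orbit of isometries. We obtain it from a branched cover of a solid torus. Translations along the solid torus do not lift to the cover, but the translates of a solution all lift to solutions. We remove the cone singularities of the cover without disturbing this property, by twisting the circle fibers. The positions of the branch points remain free. We choose them so that $Q$ approximates a Sobolev quotient on a cylinder, for which Frank and Peteranderl \cite{FP} proved quartic stability, and then adjust them to prescribe finitely many Taylor coefficients.

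Several ideas come from earlier work. The combination of a Lyapunov--Schmidt reduction with the \L ojasiewicz inequality is that of \cite{ENS,BCV}. Approximating a graph by a manifold and correcting finitely many quantities by a topological argument goes back to Colin de Verdi\`ere \cite{CdV}. Flat spaces glued crosswise along discs are known in relativity as ring wormholes \cite{GV}. Differentiating the Yamabe constant with respect to the metric in order to study uniqueness is Anderson's approach \cite{An}. Among related results, Nobili and Parise \cite{NP} study stability for other Sobolev inequalities on closed manifolds. Lin and Yu \cite{LY} prove the analogue of Theorem A for constant scalar curvature and minimal boundary, and Mukherjee and Sarkar \cite{MS} study stability of Escobar's functional near a concentrating bubble.

Section~\ref{sec:prelim} contains the local analysis near a minimizer. Section~\ref{sec:cyl} treats the cylinder, and Section~\ref{sec:branched} constructs the branched manifolds. The theorems are proved in Section~\ref{sec:proofs}. Two technical proofs are placed in the appendices.

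\section{General manifolds: notation and local analysis}\label{sec:prelim}

We write $Y=Y(g)=Q(M,\partial M)$ and $L_g=-c_n\Delta_g+R_g$. The notation $a\simeq b$ means that $a/b$ lies between two positive constants.

\subsection{Coercivity and compactness}\label{ss:coer}
Suppose that the first Dirichlet eigenvalue of $L_g$ is nonpositive, with eigenfunction $\phi>0$. Hopf's lemma gives $\cE_g(1,\phi)<0$, so $Q(1+t\phi)\to-\infty$ as $t\to\infty$. Hence this eigenvalue is positive when $Y>-\infty$. The solution of $L_gv=0$ with boundary value $1$ is then positive and defines a scalar-flat conformal metric. The Poincar\'e inequality for that metric gives
\begin{equation}\label{coer}
\cE_g(u)+C\|u\|_{L^2(\partial M)}^2\geq C^{-1}\|u\|_{H^1(M)}^2.
\end{equation}
Conversely, \eqref{coer} implies $Y>-\infty$. The validity of \eqref{stab} with a given $\gamma$ depends only on the conformal class.

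We use the following known facts. Under \eqref{H}, nonnegative minimizers exist and are smooth and positive \cite{Ch,E92}. Every nonnegative minimizing sequence with $\|u\|_{L^p(\partial M)}=1$ has a subsequence converging in $H^1$ to an element of $\cM_1$; see \cite{Ar} and \cite[Lemma 4.3]{BCV}. In particular, $\cM_1$ is compact. Since $d(u,\cM)\leq1$, it suffices to prove \eqref{stab} near each point of $\cM_1$.

If $Y\leq0$, choose the representative $g$ so that $1\in\cM_1$. Then $|\partial M|=1$ and
\[
\cE_g(u)-Y\|u\|_{L^p(\partial M)}^2=c_n\int_M|\nabla u|^2+|Y|\big(\|u\|_{L^p(\partial M)}^2-\|u\|_{L^2(\partial M)}^2\big)\geq c_n\int_M|\nabla u|^2.
\]
Thus $g\in\cG$ and $\gamma(M,g)=0$ in this case. If $Y>0$, then $\cE_g^{1/2}$ is an equivalent norm on $H^1(M)$.

\subsection{A uniform reduction}
We need the Lyapunov--Schmidt reduction on a degenerating sequence of manifolds and on its limit. Let $H$ be the space $H^1$ of a compact manifold with boundary $X$, or of a cylinder $X$. Give $H$ an inner product defined by a coercive local form, so that $\langle\phi,\phi_+\rangle=\|\phi_+\|^2$. Integrals and the norm $\|\cdot\|_p$ are taken over $X$.

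Let $U\in H$ be positive, with $\|U\|_p=1$ and $\langle U,\phi\rangle=\lambda\int U^{p-1}\phi$ for all $\phi\in H$. The functional
\[
D(u)=\|u\|^2-\lambda\|u\|_p^2
\]
satisfies $D(U)=0$, $D'(U)=0$ and
\begin{equation}\label{hess}
\tfrac12D''(U)[\phi,\phi]=\|\phi\|^2-(p-1)\lambda\int U^{p-2}\phi^2+(p-2)\lambda\Big(\int U^{p-1}\phi\Big)^2.
\end{equation}
Given bounded functions $f_0=1,f_1,\dots,f_d$ on $X$, put $\ell_i(\phi)=\int U^{p-1}f_i\phi$ and $\ell=(\ell_0,\dots,\ell_d)$. We assume that, for a constant $B$,
\begin{itemize}
\item[(L1)] $\lambda\leq B$, $|f_i|\leq B$ and $\|\phi\|_p\leq B\|\phi\|$ on $H$;
\item[(L2)] $\ell:H\to\R^{d+1}$ has a right inverse of norm at most $B$;
\item[(L3)] $D''(U)[\phi,\phi]\geq B^{-1}\|\phi\|^2$ on $\ker\ell$.
\end{itemize}

\begin{lemma}[Lyapunov--Schmidt reduction]\label{lem:LS}
There are positive constants $r_0,R_0,C$ and $C_j$, depending only on $p,d,B$ (and $j$), with the following properties. For $a\in\R^d$ with $|a|\leq r_0$, let
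\[
S_a=\{u\in H:\ \|u-U\|\leq R_0,\ \ell(u-U)=(0,a)\}.
\]
\begin{enumerate}
\item The restriction of $D$ to $S_a$ has a unique critical point $u(a)$. It satisfies $u(a)\geq0$, $\|u(a)-U\|\leq R_0/2$, and $|u(a)-U|\leq U/2$ on $X$.
\item The maps $a\mapsto u(a)\in H$ and $a\mapsto u(a)/U\in L^\infty(X)$ are analytic and $C$-Lipschitz.
\item The reduced function $q(a)=D(u(a))$ is analytic, and $\|q\|_{C^j}\leq C_j$ for every $j$.
\item For $u\in S_a$,
\begin{equation}\label{split}
C^{-1}\|u-u(a)\|^2\leq D(u)-q(a)\leq C\|u-u(a)\|^2.
\end{equation}
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:LS}. We call the data of the lemma a \emph{chart at $U$}.

\subsection{Local stability}
Assume \eqref{H} and $Y>0$. Let $\|\cdot\|^2$ and the measure on $X=\partial M$ be constant multiples of $\cE_g$ and $d\sigma_g$.

\begin{lemma}\label{lem:local}
Take a chart at a minimizer $U$, and let $\cZ=\{a:q(a)=0\}$. There is $R_1>0$, depending only on $p,d,B$, such that for $u\in S_a$ with $\|u-U\|\leq R_1$,
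\[
Q(u)-Y\simeq q(a)+\|u-u(a)\|^2,\qquad d(u,\cM)\simeq\dist(a,\cZ)+\|u-u(a)\|.
\]
The implicit constants may depend on $g$.
\end{lemma}

\begin{proof}
Here $q\geq0$, and the first relation follows from \eqref{split}. If $a'\in\cZ$, then $u(a')\in\cM$. The Lipschitz bound therefore gives the upper bound for $d(u,\cM)$.

Conversely, let $v\in\cM$ satisfy $\|u-v\|\leq\|u-U\|$. Since $\ell_0(u)=1$, the minimizer $v'=v/\ell_0(v)$ satisfies $\|u-v'\|\leq C\|u-v\|$. If $R_1$ is small, $v'$ lies in a slice $S_{a'}$. Hence $v'=u(a')$ with $a'\in\cZ$, and $|a-a'|+\|u-u(a)\|\leq C\|u-v'\|$.
\end{proof}

Both sides of \eqref{stab} are invariant under scaling of $u$. So, in this neighborhood, \eqref{stab} is equivalent to
\begin{equation}\label{loj}
q(a)\geq C\dist(a,\cZ)^{2+\gamma}.
\end{equation}

Every $U\in\cM_1$ has a chart with $d=\dim K_U$. Indeed, $K_U$ is finite-dimensional and consists of smooth functions. Take a basis $(\phi_i)$ that is orthonormal in $L^2(U^{p-2}d\sigma_g)$, and put $f_i=\phi_i/U$. On $\ker\ell_0$ the form \eqref{hess} is nonnegative, has kernel $K_U$, and is a compact perturbation of $\|\cdot\|^2$. This gives (L3). In this chart,
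\begin{equation}\label{flat}
0\leq q(a)\leq D\Big(U+\sum a_i\phi_i\Big)=o(|a|^2).
\end{equation}

\section{The case of the cylinder}\label{sec:cyl}

We treat two cases in parallel. The first will give Theorem~\ref{thm:main}(2), and the second the equality in Theorem~\ref{thm:kernel}.
\begin{itemize}
\item[(I)] $F=[0,\pi]$, $m=l=1$, and $e_1(\omega)=\cos\omega$.
\item[(II)] $F=\bbS^m$, $m=2n-4$, $l=m+1$, and $e_i(\omega)=\omega_i$ for $1\leq i\leq l$.
\end{itemize}
We give $F$ its uniform probability measure, and use Neumann conditions in Case I. The $e_i$ span the first nonconstant eigenspace of $-\Delta_F$, with eigenvalue $m$. Since $\frac12-\frac1p=\frac1{2n-2}<\frac1{m+1}$, the exponent $p$ is subcritical on $\Omega=\R\times F$. For a coefficient $c(x,\omega)\in[\frac12,2]$, set
\[
\|u\|_{(c)}^2=\int_\Omega u_x^2+c\,|\nabla_\omega u|^2+\Lambda u^2,\qquad\Lambda=\frac{4m}{p^2-4}.
\]
Let $U(x)$ be the positive multiple of $\cosh\big(\frac{p-2}2\sqrt\Lambda\,x\big)^{-2/(p-2)}$ with $\|U\|_p=1$. It solves $-U''+\Lambda U=\lambda_0U^{p-1}$ for some $\lambda_0>0$. A superscript denotes translation, as in $U^s=U(\cdot-s)$.

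The sharp inequality below is due to Dolbeault, Esteban and Loss \cite{DEL}. The remainder is due to Frank and Peteranderl \cite[Theorem 1, in its cylindrical form]{FP}.

\begin{thmB}
There is $C>0$ such that every nonzero $u\in H^1(\Omega)$ satisfies
\[
\|u\|_{(1)}^2-\lambda_0\|u\|_p^2\geq C\,\|u\|_{(1)}^{-2}\inf_{b,s\in\R}\|u-bU^s\|_{(1)}^4.
\]
\end{thmB}

Their result holds on $\R\times\bbS^m$ for all $m\geq1$ and all subcritical $p>2$. Case I follows from it by even reflection.

Put $\cL=-\partial_x^2+\Lambda-(p-1)\lambda_0U^{p-2}$ and $\varphi=U^{p/2}$. Then $\cL\varphi=-m\varphi$ and $\cL U'=0$. By Sturm's theorem, these are the two lowest eigenvalues of $\cL$. Hence the kernel of $\cL-\Delta_F$ is spanned by $U'$ and the functions $\varphi e_i$. We shall also use
\[
\varphi_2=(\cL+4)^{-1}(U^{p-3}\varphi^2)\qquad\text{in Case I}.
\]
This function is even and belongs to $L^2(\R)$. It is positive because $\cL+4\geq3$.

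The functions $f_1=U'/U$ and $f_{1+i}=\varphi e_i/U$ are bounded. They give a chart at $U$ for $c=1$, by the argument preceding \eqref{flat}. Since $U^s$ is a critical point for every $c$, their translates give a chart at $U^s$ for all $c$ uniformly close to $1$, with a fixed $B$. We write $a=(\xi,y)\in\R\times\R^l$ and denote the reduced function by $q^s_c$. The function $q_1=q^s_1$ does not depend on $s$.

For $c=1$ and $s=0$, the function $u(\xi,0)$ is a multiple of $U^{\varsigma(\xi)}$ for small $\xi$. Here $\varsigma$ is the local inverse of $s'\mapsto\ell_1(U^{s'})/\ell_0(U^{s'})$, so $\varsigma(0)=0$ and $\varsigma'(0)\neq0$.

\begin{lemma}\label{lem:cyl}
Near the origin, $q_1$ is even in $y$ and $q_1\simeq|y|^4$. For $V$ in a bounded subset of $L^\infty(\Omega)$,
\[
q^s_{1+tV}=q_1+t\,\dot q^s+O(t^2)
\]
uniformly, where $\dot q^s$ is analytic with uniformly bounded derivatives of each order. There are smooth positive functions $A_0,A_1$, independent of $V$ and $s$, such that the following hold with $s'=s+\varsigma(\xi)$. In Case I, if $V=V_0(x)+V_1(x)\cos\omega$, then
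\[
\dot q^s=A_0(\xi)\,(V_0*\varphi^2)(s')\,y^2+A_1(\xi)\,(V_1*\varphi\varphi_2)(s')\,y^3+O(y^4).
\]
In Case II, with convolution in the variable $x$,
\[
\dot q^s=A_0(\xi)\sum_{i,j}y_iy_j\int_F(V*\varphi^2)(s',\omega)\,(\delta_{ij}-\omega_i\omega_j)\,d\omega+O(|y|^3).
\]
\end{lemma}

\begin{proof}
Work in the chart with $c=1$ and $s=0$. Evenness follows from the symmetry $\omega\mapsto\pi-\omega$, or $\omega\mapsto-\omega$. The functionals $\ell_{1+i}$ vanish on all multiples of translates of $U$, so Theorem B gives $q_1\geq C|y|^4$.

For a suitable $b(\xi)>0$, the function $u(\xi,0)+b(\xi)\varphi^{\varsigma(\xi)}\sum y_ie_i$ lies in $S_{(\xi,y)}$. Its second term is in the kernel of $D''(u(\xi,0))$, so its deficit is $o(|y|^2)$. By evenness and analyticity, $q_1=O(|y|^4)$. By \eqref{split},
\begin{equation}\label{uy}
\partial_{y_i}u(\xi,0)=b(\xi)\,\varphi^{\varsigma(\xi)}e_i.
\end{equation}

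After a translation, replacing $1$ by $1+tV$ adds $t\int V(x+s,\omega)|\nabla_\omega u|^2$ to $D$. This term is $O(t)$-Lipschitz on the slices. So \eqref{split} gives the expansion, with
\[
\dot q^s(a)=\int_\Omega V(x+s,\omega)\,|\nabla_\omega u(a)|^2.
\]
Case II now follows from \eqref{uy} and $\nabla e_i\cdot\nabla e_j=\delta_{ij}-\omega_i\omega_j$.

In Case I, the function $u=u(\xi,y)$ solves
\[
-\Delta u+\Lambda u=\lambda_0\|u\|_p^{2-p}u^{p-1}+U^{p-1}\sum\tau_if_i
\]
for some numbers $\tau_i$. Let $\sum_jw_j(x)\cos j\omega$ be the coefficient of $y^2$ in $u$. By symmetry, $w_1=0$. Lemma~\ref{lem:LS}(2) allows us to expand the equation in $y$. For $j\geq2$ we obtain, with $\varsigma=\varsigma(\xi)$,
\[
(\cL^\varsigma+j^2)w_j=\delta_{j2}\,b_2(\xi)\,(U^{p-3}\varphi^2)^\varsigma,\qquad b_2(\xi)>0.
\]
Therefore
\[
-\partial_\omega u=y\,b\,\varphi^\varsigma\sin\omega+2y^2\,b_2\,\varphi_2^\varsigma\sin2\omega+O(y^3).
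\]
The functions $\cos\omega\sin^2\omega$ and $\sin\omega\sin2\omega$ have mean zero, while $\cos\omega\sin\omega\sin2\omega$ has positive mean. The formula follows.
\end{proof}

\section{Branched manifolds: construction and convergence}\label{sec:branched}

Fix $L>0$. Consider smooth coefficients $c(x,\omega)\in[\frac12,2]$ that are $L$-periodic in $x$ and polynomial in $e_1,\dots,e_l$. In Case II we also require them to be even in $\omega$. Let $\cC$ be a compact set of such coefficients, contained in a finite-dimensional space, with $1\in\cC$.

\subsection{Coupled circles}
For large even $k$, partition $F$ into sets $F_1,\dots,F_k$ of measure $1/k$ and diameter at most $Ck^{-1/m}$. In Case II we partition a hemisphere \cite{GL} and add the antipodal images. Let $\delta=k^{-2/(4n-7)}$, so that
\begin{equation}\label{delta}
k^{-1/m}=o(\delta),\qquad\delta=o(k^{-1/(2n-3)}).
\end{equation}
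Let $\mathsf p$ be the heat kernel of $F$ at time $\delta^2$. A \emph{rung} is a pair $\nu=(x_\nu,\{i,j\})$, where $i\neq j$ and $x_\nu\in\R/kL\Z$ is a multiple of $L/k$. Its conductance is
\[
c_\nu=\frac{L}{2k\delta^2}\int_{F_i}\int_{F_j}\big(c(x_\nu,\omega)+c(x_\nu,\omega')\big)\,\mathsf p(\omega,\omega')\,d\omega'd\omega>0.
\]
For $v=(v_1,\dots,v_k)\in H^1(\R/kL\Z)^k$, put
\begin{equation}\label{ladder}
E(v)=\frac1k\sum_i\int\big(v_i'^2+\Lambda v_i^2\big)\,dx+\sum_\nu c_\nu\,(v_i-v_j)^2(x_\nu).
\end{equation}

\subsection{The metric}
We now build a manifold whose energy is close to \eqref{ladder}. It depends on a small parameter $\eps>0$. In this subsection, constants may depend on $k$ and $\cC$, but not on $\eps$ or $c$.

\smallskip\noindent\textbf{A radial profile.}
Fix a nonnegative $\chi_1\in C_c^\infty(\frac18,\frac34)$ equal to $1$ on $[\frac14,\frac12]$. For a potential $W(r)$ vanishing near $0$, consider
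\begin{equation}\label{rho}
c_n(r\rho')'+rW\rho=0,\qquad\rho\text{ constant near }0,\qquad\rho(1)=1,\qquad b=2+c_n\rho'(1).
\end{equation}
For $W=\kappa^2\chi_1^2$, with $\kappa$ below the first value at which the Dirichlet problem degenerates, $\rho$ is positive and
\[
b=2+\min\Big\{\int_0^1r\,(c_nf'^2-Wf^2)\,dr:\ f(1)=1\Big\}.
\]
This number decreases strictly from $2$ to $-\infty$ as $\kappa$ increases. Let $\kappa_0>0$ be its zero, let $\rho_0>0$ be the corresponding solution, and put $I=\int_0^1r\rho_0^2\,dr$.

\smallskip\noindent\textbf{The cover.}
Take $k$ copies, called sheets, of the flat annulus $(\R/\eps^{-1}kL\Z)\times[0,1]$, with coordinate $\zeta=\sigma+\mathrm{i}r$. Label the pairs $\{i,j\}$ by distinct integers $n_{ij}$, except that in Case II a pair and its antipodal image receive the same label. Two such pairs are equal or disjoint. Let $2\pi\mathfrak c>0$ be the capacity of a unit disc in $\R^3$, that is, the infimum of $\int|\nabla f|^2$ over the $f\in C_c^\infty(\R^3)$ equal to $1$ near the disc. For each rung, put
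\begin{equation}\label{rnu}
\sigma_\nu=\frac{x_\nu}\eps+n_{ij},\qquad r_\nu=\frac{2kI}{\mathfrak c\,\rho_0(0)^2}\,c_\nu\,\eps,\qquad\zeta_\nu=\sigma_\nu+\mathrm{i}r_\nu.
\end{equation}
Cut the sheets $i$ and $j$ along $\{\sigma_\nu\}\times[0,r_\nu]$, and glue the left side of each cut to the right side of the other. The result is a compact connected Riemann surface $\Sigma$ with boundary. It covers the annulus, with one simple branch point for each rung. Below, $\nabla$, $\diver$ and $\Delta$ on $\Sigma$ refer to $d\sigma^2+dr^2$.

\smallskip\noindent\textbf{Removing the cone points.}
Let $\psi_0$ be the sum of the Dirichlet Green functions of $\Sigma$ with poles at the branch points. We normalize it so that $\psi_0+\frac12\log|\zeta-\zeta_\nu|$ is harmonic near the branch point of $\nu$. By the maximum principle,
\[
0\leq\psi_0\leq\sum\frac12\log\frac{|\zeta-\bar\zeta_\nu|}{|\zeta-\zeta_\nu|}\leq\sum\frac{r\,r_\nu}{|\zeta-\zeta_\nu|^2},
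\]
where the sums run over all rungs and their periodic images. Hence $\psi_0\leq C\eps$ both for $r\leq4\eps^2$ and for $r\geq\frac18$.

Let $\psi=\chi(r)\psi_0$, where $\chi$ is a standard cutoff supported in $[2\eps^2,\frac12]$ and equal to $1$ on $[3\eps^2,\frac14]$. Then $g_\Sigma=e^{2\psi}(d\sigma^2+dr^2)$ is a smooth metric on $\Sigma$, as one sees in the coordinate $\sqrt{\zeta-\zeta_\nu}$. Interior gradient estimates give
\[
|\Delta\psi|\leq C_0\eps^{-3}\quad\text{for }2\eps^2\leq r\leq3\eps^2,\qquad
|\Delta\psi|\leq C_0\eps\quad\text{for }\tfrac14\leq r\leq\tfrac12.
\]
Away from these two bands and the branch points, $\Delta\psi=0$.

\smallskip\noindent\textbf{Twisting the fibers.}
Fix a nonnegative $\chi_2\in C_c^\infty(1,4)$ equal to $1$ on $[2,3]$, and let
\[
W(r)=\kappa^2\chi_1(r)^2+3C_0\eps^{-3}\chi_2(r/\eps^2)^2.
\]
The differential equation in \eqref{rho} is equivalent to
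\[
\rho(r)=\rho(0)-c_n^{-1}\int_0^r\log(r/t)\,t\,W(t)\rho(t)\,dt.
\]
The second term of $W$ changes this integral operator by $O(\eps|\log\eps|)$ in the uniform norm. By the intermediate value theorem, we can choose $\kappa$, independent of $c$ and tending to $\kappa_0$ as $\eps\to0$, so that
\[
b=c_nI\Lambda\eps^2.
\]
Then $\rho\to\rho_0$ uniformly, and in particular $\rho>0$.

The function $W-2\Delta\psi$ is positive on the two closed bands and equals $W$ elsewhere. Its square root is therefore smooth. It vanishes near $\partial\Sigma$ and near the branch points. Since $H^2(\Sigma;\R)=0$, there is a smooth one-form $A$ with
\[
dA=r^{-1}e^{\psi}\sqrt{2(W-2\Delta\psi)}\;d\sigma\wedge dr.
\]
After adding an exact form, $A$ is a constant multiple of $d\sigma$ near each boundary circle. The translation by $L/\eps$ acts on $\Sigma$ and preserves all the data. So does the antipodal permutation of the sheets in Case II. We average $A$ over the finite group that they generate.

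Let $\T=(\R/2\pi\Z)^{n-2}$. Let $M$ be $\Sigma\times\T$ with the first circle of $\T$ collapsed over $r=0$. The formula
\[
\hat g=g_\Sigma+r^2(dz_1+A)^2+dz_2^2+\dots+dz_{n-2}^2
\]
defines a smooth metric on $M$. The boundary is $\{r=1\}$, and $(n-1)h_{\hat g}=1$. The scalar curvature of a circle fibration with fiber radius $r$ is $R_{g_\Sigma}-2r^{-1}\Delta_{g_\Sigma}r-\frac12r^2(*_{g_\Sigma}dA)^2$; see \cite[Chapter 9]{Be}. Since $r$ is harmonic, we obtain
\begin{equation}\label{curv}
R_{\hat g}=-e^{-2\psi}W,\qquad\Delta_{\hat g}u=e^{-2\psi}r^{-1}\diver(r\nabla u)\quad\text{for $\T$-invariant }u.
\end{equation}
Thus $L_{\hat g}\rho=0$. The metric $g=\rho^{4/(n-2)}\hat g$ is scalar-flat, and
\[
\cE_g(u)=\cE_{\hat g}(\rho u)=c_n\int_M\rho^2|\nabla u|^2_{\hat g}\dv_{\hat g}+b\int_{\partial M}u^2\,d\sigma\,dz.
\]
We have $0<Y(g)\leq Q(1)=b\,|\partial M|^{1-2/p}=O(\eps)$. So \eqref{H} holds for small $\eps$.

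\subsection{Convergence to the cylinder}
Put $x=\eps\sigma$. The boundary of $M$ consists of $k$ copies of $(\R/kL\Z)\times\T$. We regard a function on the $i$-th copy as a function on $[-\frac{kL}2,\frac{kL}2)\times F_i\times\T$ that does not depend on $\omega$. Extending by zero, we regard traces as elements of $L^p(\Omega\times\T)$, where $\T$ has its probability measure.

Let $H_{k,c}$ be $H^1(M)$ with the norm $\|u\|^2=\cE_g(u)/((2\pi)^{n-2}c_nIk\eps)$. Then $Q$ is a constant multiple of $\|u\|^2/\|u\|_p^2$. For $\T$-invariant $u$,
\begin{equation}\label{norm}
\|u\|^2=\frac1{kI\eps}\int_\Sigma r\rho^2|\nabla u|^2\,d\sigma\,dr+\Lambda\|u\|_2^2.
\end{equation}
Neither $\psi$ nor $A$ appears here. The torus $\T$, the translation of $x$ by $L$, and in Case II the antipodal map all act on $M$ by isometries.

Let $k\to\infty$ and $c_k\to c$ in $\cC$. We say that $u_k\in H_{k,c_k}$ converges \emph{weakly} to $u\in H^1(\Omega)$ if the norms are bounded and the traces converge to $u$ in $L^p_{\rm loc}$. We say that it converges \emph{strongly} if the traces converge in $L^p$ and $\|u_k\|\to\|u\|_{(c)}$.

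\begin{proposition}\label{prop:conv}
One can choose $\eps=\eps(k)$, independent of $c$, so that $|\rho-\rho_0|\leq1/k$ and the following hold.
\begin{enumerate}
\item We have $\|u\|_p\leq C\|u\|$, with $C$ independent of $k$ and $c$. Every bounded sequence has a weakly convergent subsequence, and weak limits satisfy $\|u\|_{(c)}\leq\liminf\|u_k\|$.
\item Every $u\in H^1(\Omega)$ is a strong limit.
\item If $u_k$ is bounded and $\|u_k\|_p=1$, then after translations by multiples of $L$ a subsequence has a nonzero weak limit.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:conv}. If $u_k\to u$ weakly and $w_k\to w$ strongly, then
\begin{equation}\label{ws}
\langle u_k,w_k\rangle\to\langle u,w\rangle_{(c)}.
\end{equation}
To see this, apply (1) to $w_k+tu_k$ and let $t\to0$ from both sides. In particular, if two sequences have the same strong limit, their difference tends to zero in norm.

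\begin{lemma}\label{lem:cc}
Let $c_k\to1$, $u_k\geq0$, $\|u_k\|_p=1$ and $\limsup\|u_k\|^2\leq\lambda_0$. After translations by multiples of $L$, a subsequence converges strongly to $U^s$ for some $|s|\leq L/2$.
\end{lemma}

\begin{proof}
By (1) and (2), we may assume that the infima of $\|u\|^2/\|u\|_p^2$ on $H_{k,c_k}$ tend to some $\lambda_\infty\in(0,\lambda_0]$. By (3), we may assume that $u_k\to u$ weakly, with $\mu=\|u\|_p^p\in(0,1]$. Take $w_k\to u$ strongly. By \eqref{ws} and the Brezis--Lieb lemma \cite{BL},
\[
\|u_k\|^2=\|w_k\|^2+\|u_k-w_k\|^2+o(1)\geq\lambda_0\mu^{2/p}+\lambda_\infty(1-\mu)^{2/p}+o(1).
\]
Apply this first to exact minimizers. Since $p>2$, it gives $\mu=1$ and $\lambda_\infty=\lambda_0$. For the given sequence, it then gives $\mu=1$ and $\|u_k\|^2\to\|u\|_{(1)}^2=\lambda_0$. Theorem B identifies $u$.
\end{proof}

\subsection{An exact circle of critical points}
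Call a function \emph{basic} if it is $\T$-invariant and is the same on all sheets. Basic functions are pull-backs of functions on the annulus. By \eqref{norm}, their norms and traces do not depend on $c$, and \emph{all} translations in $x$ act on them isometrically.

The trace of the annulus is compact in $L^p$, so $Q$ has a positive minimizer $U_k$ among basic functions, with $\|U_k\|_p=1$. On the annulus it solves $\diver(r\rho^2\nabla U_k)=0$ with the nonlinear boundary condition. Its pull-back is smooth. By \eqref{curv}, it is $g$-harmonic, and it satisfies the same boundary condition on each sheet. Hence every translate $U_k^s$ is a critical point of $Q$ on the whole space $H_{k,c}$, for every $c\in\cC$.

Testing with cutoffs of $U(x)$ gives $\limsup\|U_k\|^2\leq\lambda_0$. By Lemma~\ref{lem:cc}, we can translate $U_k$ so that $U_k\to U$ strongly. Then $U_k^{s_k}\to U^s$ strongly whenever $s_k\to s$. At $U_k^s$ we use the functions $f_i^s$ of Section~\ref{sec:cyl}, averaged in $\omega$ over each set $F_j$.

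\begin{lemma}\label{lem:red}
For $k$ large, $c\in\cC$ in a fixed closed neighborhood of $1$, and $|s|\leq L/2$, these data give a chart with a fixed constant $B$. The reduced functions $q^s_{k,c}$ have the following properties.
\begin{enumerate}
\item $q^s_{k,c}(a)\to q^s_c(a)$ as $k\to\infty$, uniformly in $(c,s,a)$.
\item For $\xi$ in a fixed neighborhood of $0$, the function $q^s_{k,c}$ and its gradient vanish at $(\xi,0)$. In Case II, $q^s_{k,c}$ is even in $y$.
\item For fixed $k$ and $s$, the map $c\mapsto q^s_{k,c}$ is continuous in every $C^j$ norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (L1) follows from Proposition~\ref{prop:conv}(1). It suffices to check (L2) and (L3) along sequences with $k\to\infty$, $c_k\to1$ and $s_k\to s$. For (L2), approximate a right inverse on the cylinder strongly. For (L3), let $\phi_k\in\ker\ell$ have norm one and weak limit $\phi$. Then $\phi\in\ker\ell$ on the cylinder, $\|\phi\|_{(1)}\leq1$, and
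\[
(p-1)\|U_k\|^2\int(U_k^{s_k})^{p-2}\phi_k^2\to(p-1)\lambda_0\int(U^s)^{p-2}\phi^2.
\]
By (L3) on the cylinder, the limit is at most a fixed number smaller than $1$.

For (1), let $(c_k,s_k,a_k)\to(c,s,a)$. The traces of the critical points $u_k(a_k)$ are dominated by $\frac32U_k^{s_k}$. So a subsequence converges in $L^p$, and its limit lies in the slice $S_a$ of the cylinder. This gives $q^s_c(a)\leq\liminf q^{s_k}_{k,c_k}(a_k)$. For the reverse inequality, approximate $u(a)$ strongly and correct the constraints by means of (L2).

For (2), fix a small $s_1>0$. For large $k$ and $|s'-s|\leq s_1$, the function $U_k^{s'}/\ell_0(U_k^{s'})$ lies in a slice $S_{(\xi,0)}$. Both $D$ and $D'$ vanish there, so it equals $u_k(\xi,0)$. The values of $\xi$ at $s'=s\pm s_1$ converge to nonzero numbers of opposite signs. Hence a fixed interval of values is covered. Evenness follows from the antipodal isometry.

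For (3), note that $u_k(a)$ is $\T$-invariant by uniqueness, so only \eqref{norm} matters. A small change of $c$ changes only the lengths of the cuts. Stretching the two sheets in the $r$-direction near each cut gives a trace-preserving isomorphism $J$ between the spaces of invariant functions, and $J$ is almost isometric. The equation of $U_k^s$ gives $\|JU_k^s-U_k^s\|^2=\|JU_k^s\|^2-\|U_k^s\|^2$, which is small. Thus $Ju_k(a)$ is a competitor in the new slice, and the same holds for $J^{-1}$. This proves continuity in $C^0$. Lemma~\ref{lem:LS}(3) upgrades it to $C^j$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Restrictions on the exponent}
We use a theorem of Bochnak and Risler \cite{BR}. Let $f_1,f_2$ be continuous subanalytic functions on a compact subanalytic set, with $\emptyset\neq f_1^{-1}(0)\subset f_2^{-1}(0)$. If the infimum of the exponents $\alpha$ for which $|f_1|\geq C|f_2|^\alpha$ holds with some $C>0$ is positive, then it is rational and attained. It is always finite.

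\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Section~\ref{ss:coer}, we may assume $Y>0$. At $v\in\cM_1$, take the chart satisfying \eqref{flat}, and a closed ball of parameters so small that Lemma~\ref{lem:local} applies to $u(a)$. If $d=0$ or $q\equiv0$, then \eqref{loj} holds with $\gamma_v=0$.

Otherwise, \eqref{flat} shows that the first nonzero homogeneous term of $q$ has even degree at least $4$. Pick $a_0$ at which this term is positive. Near the origin, $q>0$ in an open cone around $a_0$. Thus $\dist(ta_0,\cZ)\simeq t$, while $q(ta_0)=O(t^4)$. By the theorem just quoted, there is a least $\gamma_v$ for which \eqref{loj} holds on the ball. It is rational and at least $2$.

By Lemma~\ref{lem:local}, inequality \eqref{stab} holds near $v$ with exponent $\gamma_v$, and it cannot hold globally with a smaller one. Cover $\cM_1$ by finitely many such neighborhoods. The largest of the corresponding $\gamma_v$ is $\gamma(M,g)$.
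\end{proof}

\subsection{Prescribing the exponent}\label{ss:presc}
Let $V_\theta$ be a family of perturbations of the type allowed in Section~\ref{sec:branched}, affine in a finite-dimensional parameter $\theta$ with $|\theta|\leq1$. Take $\cC=\{1+tV_\theta:0\leq t\leq t_0,\ |\theta|\leq1\}$ with $t_0$ small. Choose $t_k\downarrow0$ so slowly that the error in Lemma~\ref{lem:red}(1) is at most $t_k^2$. Write $q^s_{k,\theta}$ for the reduced function with $c=1+t_kV_\theta$.

By Lemma~\ref{lem:cyl}, $q^s_{k,\theta}-q_1-t_k\dot q^s_\theta=O(t_k^2)$. The derivatives of this remainder of each order are uniformly bounded. By interpolation,
\begin{equation}\label{exp}
q^s_{k,\theta}=q_1+t_k\dot q^s_\theta+o(t_k)\quad\text{in every }C^j,\text{ uniformly in $s$ and $\theta$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The value $0$ occurs by Theorem~\ref{thm:generic}, proved below. Let $\gamma=2\beta/\alpha$ with integers $\beta\geq\alpha\geq1$. We use Case I.

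\smallskip\noindent\textbf{The perturbation.}
The functions $\varphi^2$ and $\varphi\varphi_2$ are positive and integrable. Choose $L$ so large that their Fourier transforms do not vanish at $j\varpi$ for $|j|\leq2\beta$, where $\varpi=2\pi/L$. There are then trigonometric polynomials $V_0,V_1$, affine in $\theta=(\theta_i,\theta_i')$, such that
\begin{align*}
(V_0*\varphi^2)(s)&=(1-\cos\varpi s)^\beta+\sum_{0\leq i<2\beta}\theta_i\sin^i\varpi s,\\
(V_1*\varphi\varphi_2)(s)&=\sin^\alpha\varpi s+\sum_{0\leq i<\alpha}\theta_i'\sin^i\varpi s.
\end{align*}
Take $V_\theta=V_0+V_1\cos\omega$.

\smallskip\noindent\textbf{The reduced function.}
By Lemma~\ref{lem:red}(2), the quotient $h=q^s_{k,\theta}/y^2$ is analytic on a fixed square around the origin, and we may divide \eqref{exp} by $y^2$. By Lemma~\ref{lem:cyl}, $q_1/y^2\simeq y^2$. So on a smaller fixed square, and for large $k$, $h$ is uniformly convex in $y$ and has an interior minimum at a point $y=\eta(\xi)$. With $\mu(\xi)=h(\xi,\eta(\xi))$,
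\begin{equation}\label{nf}
q^s_{k,\theta}(\xi,y)-y^2\mu(\xi)\simeq y^2\big(y-\eta(\xi)\big)^2.
\end{equation}
The implicit function theorem, \eqref{exp} and Lemma~\ref{lem:cyl} give
\begin{equation}\label{mueta}
\frac\mu{t_k}\to A_0(\xi)\,(V_0*\varphi^2)(s+\varsigma(\xi)),\qquad
\frac\eta{t_k}\to-A_2(\xi)\,(V_1*\varphi\varphi_2)(s+\varsigma(\xi))
\end{equation}
in every $C^j$, uniformly in $s$ and $\theta$. Here $A_2=A_1/\partial_y^2(q_1/y^2)|_{y=0}>0$.

Take $s=0$, and consider the map
\[
\theta\mapsto t_k^{-1}\Big(\big(\mu^{(i)}(0)\big)_{i<2\beta},\ \big(\eta^{(i)}(0)\big)_{i<\alpha}\Big).
\]
It is continuous by Lemma~\ref{lem:red}(3). By \eqref{mueta}, it converges uniformly to a triangular linear map with nonzero diagonal. Brouwer's theorem gives zeros $\theta_k\to0$. From now on, $M_k$ is the manifold with $\theta=\theta_k$, and $q^s_k=q^s_{k,\theta_k}$.

For $s=0$, Taylor's formula and \eqref{mueta} give $\mu\simeq t_k\xi^{2\beta}$ and $|\eta|\simeq t_k|\xi|^\alpha$ on a fixed interval. If $|y|\geq2|\eta(\xi)|$, then $q^0_k\geq Cy^4$ by \eqref{nf}. Otherwise $|\xi|^\alpha\geq C|y|$, and $q^0_k\geq y^2\mu\geq Ct_k|y|^{2+\gamma}$. For a fixed $s$ with $0<|s|\leq L/2$, the limit of $\mu/t_k$ is positive near $\xi=0$, so $q^s_k\geq Ct_ky^2$ there. We conclude that for each $|s|\leq L/2$ there is a neighborhood $N_s$ of the origin such that, for all large $k$,
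\begin{equation}\label{lower}
q^s_k(\xi,0)=0,\qquad q^s_k(\xi,y)\geq C_st_k|y|^{2+\gamma}\qquad\text{on }N_s.
\end{equation}
Moreover, with constants depending on $k$,
\begin{equation}\label{sharp}
q^0_k(\xi,\eta(\xi))=\eta(\xi)^2\mu(\xi)\simeq|\eta(\xi)|^{2+\gamma}.
\end{equation}

\smallskip\noindent\textbf{Global minimality.}
We claim that, for large $k$, the function $U_k$ is a minimizer on $M_k$ and \eqref{stab} holds with exponent $\gamma$ near every minimizer. Otherwise, along a subsequence, choose a normalized minimizer $v_k$ such that either $Q(v_k)<Q(U_k)$ or \eqref{stab} fails in every neighborhood of $v_k$.

By Lemma~\ref{lem:cc}, after applying isometries we may assume that $\|v_k-U_k^s\|\to0$ for some $|s|\leq L/2$. Then $v_k/\ell_0(v_k)\in S_{a_k}$ with $a_k\to0$. By \eqref{split} and \eqref{lower}, $D(v_k)\geq0$. Thus $U_k$ and all its translates are minimizers. Lemma~\ref{lem:local} now applies in a ball of fixed radius around $U_k^s$. Together with \eqref{lower}, it proves \eqref{stab} near $v_k$. This contradiction proves the claim.

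Hence $\gamma(M_k,g)\leq\gamma$. In the chart at $U_k$, the set $\cZ$ is $\{y=0\}$ near the origin. By \eqref{sharp} and Lemma~\ref{lem:local}, no smaller exponent works.
\end{proof}

\subsection{The number of degenerate directions}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
\textbf{The bound.}
We may assume $Y>0$ and $1\in\cM_1$. Then $R_g=0$ and $|\partial M|=1$. Unmarked integrals are over $\partial M$. With $\cD(u)=\frac{c_n}{(p-2)Y}\int_M|\nabla u|^2$, minimality reads
\begin{equation}\label{PS}
(p-2)\,\cD(u)\geq\|u\|_p^2-\|u\|_2^2.
\end{equation}
Let $\phi\in K_1$ with $\int\phi^2=1$, and put $\varkappa=\int\phi^4$. Then $\phi$ is harmonic, $\int\phi=0$, and $\cD(\phi,w)=\int\phi w$ for all $w$. Hence $\cD(\phi^2)=\frac43\cD(\phi,\phi^3)=\frac43\varkappa$.

Let $w$ be the harmonic function with the same trace as $\frac p4(\phi^2-1)$. Since $\phi^2$ is not harmonic, $\cD(w)<\frac{p^2}{12}\varkappa$. Insert $u=1+t\phi+t^2w$ in \eqref{PS} and average over $\pm t$. The terms of order $t^2$ cancel, and those of order $t^4$ give
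\begin{align*}
0&\leq\cD(w)-\int w^2-(p-1)\int\phi^2w-\frac{(p-1)(p-3)}{12}\varkappa+\frac{(p-1)^2}4\\
&<\frac{3p-2}{48}\big(3(3p-2)-(5p-6)\varkappa\big).
\end{align*}
Thus $\varkappa<3\,\frac{2n-1}{2n+1}$. Let $\phi_1,\dots,\phi_d$ be a basis of $K_1$ that is orthonormal in $L^2(\partial M)$. The average of $\varkappa$ over the unit sphere of $K_1$ is
\[
\frac3{d(d+2)}\int\Big(\sum\phi_i^2\Big)^2\geq\frac{3d}{d+2},
\]
by the Cauchy--Schwarz inequality. It follows that $d<2n-1$.

\smallskip\noindent\textbf{Equality.}
We use Case II, with $L$ so large that the Fourier transform of $\varphi^2$ does not vanish at $\varpi=2\pi/L$. The even polynomials $\delta_{ij}-\omega_i\omega_j$, $i\leq j$, are linearly independent on $\bbS^m$. So we can choose $V_\theta$, affine in a pair $\theta=(\Theta_0,\Theta_1)$ of symmetric matrices, such that
\[
\Big(\int_F(V_\theta*\varphi^2)(s,\omega)(\delta_{ij}-\omega_i\omega_j)\,d\omega\Big)_{ij}=(1-\cos\varpi s)\,\mathrm{Id}+\Theta_0+\Theta_1\sin\varpi s.
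\]
The function $q^s_{k,\theta}$ is even in $y$, vanishes at $y=0$, and tends to $q_1\simeq|y|^4$ in $C^4$. Hence, on a fixed neighborhood of the origin,
\[
q^s_{k,\theta}(\xi,y)-\mathsf H(\xi)y\cdot y\simeq|y|^4,\qquad\text{where }\mathsf H(\xi)=\tfrac12\partial_y^2q^s_{k,\theta}(\xi,0).
\]
By \eqref{exp}, $\mathsf H/t_k$ converges in $C^2$ to $A_0(\xi)$ times the matrix above, evaluated at $s+\varsigma(\xi)$. Brouwer's theorem gives $\theta_k\to0$ with $\mathsf H(0)=\mathsf H'(0)=0$ for $s=0$. Then $\mathsf H(\xi)\geq Ct_k\xi^2\,\mathrm{Id}$ on a fixed interval. For $0<|s|\leq L/2$, the limit of $\mathsf H/t_k$ is positive definite near $\xi=0$.

Thus, for each $s$, we have $q^s_{k,\theta_k}\geq0$ on a fixed neighborhood of the origin for large $k$. As in Section~\ref{ss:presc}, $U_k$ is a minimizer for large $k$. The Hessian of $q^0_{k,\theta_k}$ vanishes at the origin. So the derivative of $a\mapsto u(a)$ at $0$ injects $\R^{1+l}$ into $K_{U_k}$. Finally, $1+l=2n-2$.
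\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $Y\leq0$, take $\cS=\cM_1$. Otherwise, cover $\cM_1$ by finitely many charts with $d=\dim K_v$. Let $\cS$ be the union of the discs $\{u(a)/\|u(a)\|_p\}$. The estimate follows from \eqref{split} and compactness.

Conversely, suppose that it holds for some $\cS$. Let $v\in\cM_1$ and $\phi\in K_v$. Then $Q(v+t\phi)-Y=o(t^2)$, so $v+t\phi$ is at distance $o(t)$ from $\cS$. Hence $\phi$ is tangent at $v$ to one of the discs. Finitely many subspaces can cover $K_v$ only if one of them contains it. Now apply the equality case of Theorem~\ref{thm:kernel}.
\end{proof}

\subsection{Generic quadratic stability}
For a symmetric tensor $h$ supported in the interior of $M$, we have $\frac d{dt}\big|_{t=0}\cE_{g+th}(v,w)=\int_M\langle T_g(v,w),h\rangle\dv_g$, where
\begin{multline*}
T_g(v,w)=\nabla^2(vw)-vw\Ric_g-\tfrac{c_n}2(dv\otimes dw+dw\otimes dv)\\
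+\big(\tfrac{c_n}2\langle dv,dw\rangle+\tfrac12R_gvw-\Delta_g(vw)\big)g.
\end{multline*}

\begin{lemma}\label{lem:jets}
Every smooth metric is a $C^\infty$ limit of metrics $g$ with the following property. If $v>0$, and $L_gv=L_gw=0$ and $T_g(v,w)=0$ in the interior of $M$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Choose an interior coordinate ball $O$ in which the given metric is close to $\delta_{ij}$, and consider only nearby metrics $g$. Where $vw\neq0$, regard
\[
\frac{T_g(v,w)_{12}}{vw}=0,\qquad\frac{L_gv}v=0,\qquad\frac{L_gw}w=0
\]
as a system for $\mathbf z=(g_{12},\log v,\log|w|)$. It is affine in $\partial_n^2\mathbf z$, with a coefficient matrix that depends only on the values $g_{ij}$. Since $n\geq3$, this matrix is $\operatorname{diag}(\frac12,-c_n,-c_n)$ when $g_{ij}=\delta_{ij}$. So $\partial_n^2\mathbf z$ is a rational function of the other derivatives of $\mathbf z$ of order at most two and of the $2$-jets of the other components of $g$.

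Differentiate this relation and induct on the number of derivatives $\partial_n$. We find that the $j$-jet of $g_{12}$ at a point is a rational function of two sets of data. The first consists of the $j$-jets of the other components of $g$. The second consists of the derivatives of $\mathbf z$ of order at most $j$ that contain $\partial_n$ at most once. The second set has at most $6\binom{n-1+j}{n-1}$ elements, which is less than $\binom{n+j}n$ for $j>5n$. Hence the $j$-jet of $g$ lies in a fixed semialgebraic set of positive codimension. Such a set is nowhere dense.

By Baire's theorem, a dense set of metrics avoids it at every point of a countable dense subset of $O$. For these metrics, $w=0$ on $O$. Unique continuation gives $w\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The proof of Theorem~\ref{thm:main}(1) shows that $\gamma=0$ on $\cG$.

Suppose that $g$ satisfies \eqref{H} and that $g_N\to g$ in $C^2$. Then $\cE_{g_N}\to\cE_g$ in the norm of forms on $H^1$, and \eqref{coer} holds uniformly. Therefore $Y(g_N)\to Y(g)$. Normalized minimizers for $g_N$ form a minimizing sequence for $g$, so they subconverge in $H^1$ to elements of $\cM_1(g)$.

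\smallskip\noindent\textbf{Openness.}
Let $g\in\cG$ have minimizer $v$. On the hyperplane $\{\int v^{p-1}u\,d\sigma_g=1\}$, the Hessian of $Q_g$ at $v$ is coercive, and $Q_{g_N}\to Q_g$ in $C^2$ near $v$. So $Q_{g_N}$ is uniformly convex on a fixed ball in this hyperplane. For large $N$, the ball contains a multiple of every minimizer for $g_N$. Hence $g_N\in\cG$.

\smallskip\noindent\textbf{Density.}
Let $Y(g)>-\infty$. After a small perturbation, the boundary has a non-umbilic point. This implies $Y(g)<Q(B^n,\partial B^n)$, by Escobar \cite{E92,E96} for $n=3$ and $n\geq6$, and by Marques \cite{Ma} for $n=4,5$. After a further perturbation, $g$ also has the property in Lemma~\ref{lem:jets}.

Let $(h_i)$ be a sequence of smooth symmetric tensors, supported in the interior and dense in $L^2$. For each $N$, put $g_\theta=g+\sum_{i\leq N}\theta_ih_i$. Minimize the continuous function $Y(g_\theta)+C_N|\theta|^2$ over a small closed ball. If $C_N$ is large, a minimum point $\theta_N$ is interior, and $g_N=g_{\theta_N}$ is within $1/N$ of $g$ in $C^N$. For every $v\in\cM_1(g_N)$, the pair $(v,\theta_N)$ is a local minimum of
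\[
(u,\theta)\mapsto Q_{g_\theta}(u)+C_N|\theta|^2.
\]
Note that the boundary measure does not depend on $\theta$.

Suppose that $g_N\notin\cG$ for infinitely many $N$. If there are distinct $v',v''\in\cM_1(g_N)$, the first-order condition in $\theta$ gives $\partial_{\theta_i}\cE(v',v')=\partial_{\theta_i}\cE(v'',v'')$. Put $v_N=v'+v''$ and $w_N=v'-v''$. Otherwise there are $v_N\in\cM_1(g_N)$ and $0\neq w_N\in K_{v_N}$. The joint Hessian is nonnegative and vanishes on $(w_N,0)$, so its mixed terms with this vector vanish. In both cases, after scaling $w_N$ to have $H^1$ norm one,
\[
L_{g_N}v_N=L_{g_N}w_N=0,\qquad\partial_{\theta_i}\cE(v_N,w_N)=0\ \ (i\leq N),\qquad|\cE_{g_N}(w_N)|\leq C\int_{\partial M}v_N^{p-2}w_N^2.
\]
Along a subsequence, $v_N\to v>0$ strongly and $w_N\rightharpoonup w$ weakly in $H^1$. If $w=0$, the last integral tends to zero, which contradicts \eqref{coer}. So $w\neq0$. In the limit, $L_gv=L_gw=0$ and $T_g(v,w)=0$. This contradicts the choice of $g$. Hence $g_N\in\cG$ for large $N$.
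\end{proof}

\appendix

\section{The uniform Lyapunov--Schmidt reduction}\label{app:LS}

\begin{proof}[Proof of Lemma~\ref{lem:LS}]
All constants depend only on $p,d,B$. Note that $\lambda=\|U\|^2\geq B^{-2}$.

\smallskip\noindent\textbf{Convexity.}
Since $p>2$, the functional $D$ is $C^2$ near $U$. By (L1), the modulus of continuity of $D''$ is controlled. By (L3), we can choose $R_0$ so that $D''(u)$ is uniformly bounded and uniformly coercive on $\ker\ell$ for $\|u-U\|\leq R_0$. This gives uniqueness and \eqref{split}, once a critical point is found.

\smallskip\noindent\textbf{The Green operator.}
Let $d\mu=U^p\,dX$, a probability measure. Define $Gf\in H$ by $\langle Gf,\phi\rangle=\lambda\int U^{p-1}f\phi$, and put $Pf=(Gf)/U$ on $X$. Testing with the negative part shows that $G$ preserves positivity. Since $G1=U$, the operator $P$ is a contraction on $L^\infty(\mu)$. By (L1), it is bounded from $L^{p/(p-1)}(\mu)$ to $L^p(\mu)$. By interpolation, it is bounded from $L^s(\mu)$ to $L^{(p-1)s}(\mu)$ for all $s\geq p$.

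Fix $s>p/(p-2)$. For $t\geq0$, let $\phi=(Gf-tU)_+$ and $X_t=\{Pf>t\}$. Then
\[
\|\phi\|^2=\langle Gf-tU,\phi\rangle\leq\lambda\,\|f\|_{L^s(\mu)}\,\|\phi\|_p\,\mu(X_t)^{1-\frac1p-\frac1s}.
\]
For $t'>t$, it follows that
\[
\mu(X_{t'})\leq C\,(t'-t)^{-p}\,\|f\|^p_{L^s(\mu)}\,\mu(X_t)^{p-1-\frac ps}.
\]
The last exponent exceeds $1$. Stampacchia's lemma \cite[Lemma II.B.1]{KS}, applied to $\pm f$, shows that $P$ is bounded from $L^s(\mu)$ to $L^\infty$. Consequently,
\begin{equation}\label{smooth}
\|P^Nf\|_\infty\leq C\|f\|_{L^p(\mu)}\quad\text{for some }N=N(p).
\end{equation}

\smallskip\noindent\textbf{The inverse function theorem.}
Let $\mathcal X$ be the complexification of $\{\phi\in H:\phi/U\in L^\infty(X)\}$, with norm $\|\phi\|+\|\phi/U\|_\infty$. Write $w=\phi/U$. On $\mathcal X\times\mathbb C^{d+1}$, define
\[
\Phi(\phi,\tau)=\Big(U+\phi-G\Big[\Big(\int(1+w)^pd\mu\Big)^{\frac2p-1}(1+w)^{p-1}+\sum\tau_if_i\Big],\ \ell(\phi)\Big).
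\]
This map is holomorphic and bounded on a ball of fixed radius, and $\Phi(0)=0$. The equation $\Phi'(0)(\phi,\tau)=(\phi',a')$ reads
\[
\phi-G\Big[(p-1)w-(p-2)\ell_0(\phi)+\sum\tau_if_i\Big]=\phi',\qquad\ell(\phi)=a'.
\]
By (L2), (L3) and the Lax--Milgram theorem, it has a unique solution in $H\times\mathbb C^{d+1}$, and $\|\phi\|+|\tau|\leq C(\|\phi'\|+|a'|)$. On $X$ we have $w=(p-1)Pw+w'$, where $\|w'\|_\infty\leq C(\|\phi'\|_{\mathcal X}+|a'|)$. Iterating $N$ times and using \eqref{smooth}, we obtain the same bound for $\|w\|_\infty$. So $\Phi'(0)$ has a controlled inverse on $\mathcal X\times\mathbb C^{d+1}$.

Therefore $\Phi$ has a bounded holomorphic inverse on a ball of controlled radius. Let $(\phi(a),\tau(a))=\Phi^{-1}(0,(0,a))$ and $u(a)=U+\phi(a)$. For real $a$, this function is real and is critical on its slice. For small $r_0$, it is the image under $G$ of a positive function, and it satisfies the bounds in (1). The function $q$ extends to a bounded holomorphic function. Cauchy's estimates give (2) and (3).
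\end{proof}

\section{Convergence of the energies}\label{app:conv}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
\textbf{From the circles to the cylinder.}
We first prove the three assertions with the energy $E$ of \eqref{ladder} in place of $\|\cdot\|^2$. Regard $v$ as a function on $(\R/kL\Z)\times F$ equal to $v_i$ on $F_i$. Put $\Delta_\delta=\delta^{-2}(e^{\delta^2\Delta_F}-1)$ and
\begin{gather*}
\Gamma(v,w)(\omega)=\frac1{2\delta^2}\int_F\mathsf p(\omega,\omega')\,(v(\omega)-v(\omega'))(w(\omega)-w(\omega'))\,d\omega',\\
\tilde E(v)=\iint v_x^2+\Lambda v^2+c\,\Gamma(v,v).
\end{gather*}
We have $\int_F\Gamma(v,v)=-\int_Fv\Delta_\delta v\leq\delta^{-2}\int_Fv^2$. The sum over the rungs is obtained from $\iint c\,\Gamma(v,v)$ by freezing $c$ and $v$ on intervals of length $L/k$. Freezing changes $v$ by at most $(L/k)\|v_x\|_2$ in $L^2$. Since $k\delta\to\infty$, we get $E=(1+o(1))\tilde E$ uniformly.

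Let $E(v)\leq1$. Let $v^\flat$ be the projection of $v$ on the eigenspaces of $-\Delta_F$ with eigenvalue at most $\delta^{-2}$. From $1-e^{-t}\geq\frac12\min(t,1)$ we get $\|v^\flat\|_{H^1}\leq C$ and $\|v-v^\flat\|_2\leq C\delta$. Let $\Pi$ denote averaging on the sets $F_i$. Then $w=v-\Pi v^\flat=\Pi(v-v^\flat)$ satisfies $\|w\|_2\leq C\delta$ and $\|w_x\|_2\leq C$. Put $\vartheta=\frac12-\frac1p=\frac1{2n-2}$. The one-dimensional Gagliardo--Nirenberg inequality and \eqref{delta} give
\[
\|w\|_p\leq k^{-1/p}\Big(\sum_i\|w_i\|_p^2\Big)^{1/2}\leq Ck^\vartheta\delta^{1-\vartheta}\to0.
\]
On a segment $\Omega_j=[jL,(j+1)L]\times F$, the embedding $H^1\subset L^p$ is compact. So $\Pi-1$ tends to zero in norm as a map $H^1(\Omega_j)\to L^p(\Omega_j)$. Summing over the segments, we conclude that $\|v-v^\flat\|_p\to0$ uniformly.

This gives the Sobolev inequality and the compactness in (1). It also gives (3), because
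\[
\|v^\flat\|_p^p\leq C\,\|v^\flat\|_{H^1}^2\,\sup_j\|v^\flat\|_{L^p(\Omega_j)}^{p-2}.
\]

Let $\phi$ be smooth, compactly supported in $x$, and polynomial in the $e_i$. Such functions are dense in $H^1(\Omega)$. We have
\[
2\int_Fc\,\Gamma(v,\phi)=\int_Fv\,\big(\phi\,\Delta_\delta c-c\,\Delta_\delta\phi-\Delta_\delta(c\phi)\big),
\]
and $\Delta_\delta\to\Delta_F$ on polynomials. Hence $\tilde E(v_k,\phi)\to\langle v,\phi\rangle_{(c)}$ whenever $v_k\to v$ weakly, and $\tilde E(\phi)\to\|\phi\|_{(c)}^2$. The Cauchy--Schwarz inequality now gives the lower semicontinuity in (1). By \eqref{delta}, $\tilde E(\phi-\Pi\phi)\to0$. So $\Pi\phi\to\phi$ strongly, and (2) follows by density.

\smallskip\noindent\textbf{From the manifold to the circles.}
Fix $k$, and let $\eps\to0$ with the coefficient converging in $\cC$. We prove two statements.
\begin{itemize}
\item[(a)] If $\|u\|\leq1$ for each $\eps$, then along a subsequence the traces converge in $L^p$ to some $v$ with $E(v)\leq1$.
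\item[(b)] For $v$ in a dense subset of $H^1(\R/kL\Z)^k$, there are functions $u$ with trace $v$ and $\limsup\|u\|^2\leq E(v)$.
\end{itemize}

In (a), the Dirichlet energy of $u$ for $\hat g$ is $O(\eps)$. Pieces of the collar $\{r\geq\frac34\}$ of unit length in $\sigma$ are $\T$-equivariantly isometric to a fixed flat domain. Apply the Poincar\'e and trace inequalities on these pieces and sum. This shows that the trace of $u$ differs from its $\T$-average by $o(1)$ in $L^p$. Averaging does not increase the norm, so we may assume that $u$ is $\T$-invariant.

On sheet $i$, regard $u$ as a rotationally symmetric function $u_i$ on a flat three-dimensional solid torus, cut along discs of radius $r_\nu$. Remove the balls of radius $\frac14$ around the centers of the discs. Extend $u_i$ back into these balls with comparable Dirichlet energy, and call the result $\tilde u_i$. Put
\[
\bar u_i(x)=I^{-1}\int_0^1r\rho_0^2\,\tilde u_i(x/\eps,r)\,dr.
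\]
Over any interval of $x$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{jensen}
\int\bar u_i'^2\,dx\leq\frac1{I\eps}\iint r\rho_0^2\,|\nabla\tilde u_i|^2\,d\sigma\,dr.
\end{equation}
As above, the trace of $u_i$ differs from $\bar u_i$ by $o(1)$ in $L^p$. So $\bar u_i$ is bounded in $H^1$, and a subsequence converges uniformly to some $v_i$. By \eqref{jensen}, the part of \eqref{norm} outside small fixed $x$-intervals around the points $x_\nu$ controls, in the limit, the derivative term of $E(v)$ outside those intervals. The term with $\Lambda$ converges.

It remains to recover a rung $\nu=(x_\nu,\{i,j\})$ from the balls of radius $\frac12$ around its disc. The gluing rule says that $u_i-u_j$ has opposite traces on the two sides of the disc. Hence its even part $w$ with respect to $\sigma-\sigma_\nu$ is an $H^1$ function on the ball that vanishes on the disc. Moreover,
\[
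\int|\nabla u_i|^2+|\nabla u_j|^2\geq\frac12\int|\nabla w|^2.
\]
By the Poincar\'e inequality, the mean of $w$ on the shell between radii $\frac14$ and $\frac12$ tends to $w_\infty=(v_i-v_j)(x_\nu)$. Dilate the ball by $1/r_\nu$. The dilated function has bounded Dirichlet energy. By the Sobolev--Poincar\'e inequality, its difference from that mean is bounded in $L^6$. So a local weak limit vanishes on the unit disc and differs from $w_\infty$ by an element of $\dot H^1(\R^3)$. Its energy is at least $2\pi\mathfrak c\,w_\infty^2$. By \eqref{rnu}, the two balls contribute to \eqref{norm} at least
\[
\frac{\rho_0(0)^2}{kI\eps}\cdot\frac{\mathfrak c\,r_\nu}2\,w_\infty^2+o(1)=c_\nu\,(v_i-v_j)^2(x_\nu)+o(1).
\]
These regions are disjoint for distinct rungs. Shrinking the intervals proves (a).

For (b), let each $v_i$ be constant near every point $x_\nu$. Let $f$ be a rotationally symmetric function that almost realizes the capacity of the unit disc. Put $u_i=v_i(\eps\sigma)$ away from the discs. Near the disc of $\nu$, put
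\[
u_i=v_i-\tfrac12(v_i-v_j)\,f(\cdot/r_\nu),\qquad u_j=v_j+\tfrac12(v_i-v_j)\,f(\cdot/r_\nu).
\]
Both equal $\frac12(v_i+v_j)$ near the disc, so $u\in H^1(M)$. By \eqref{rnu} and \eqref{norm}, the limit of $\|u\|^2$ is as close to $E(v)$ as we wish. A diagonal choice of $f$ proves (b).

\smallskip\noindent\textbf{Conclusion.}
For fixed $k$, the unit ball of $E$ is compact in $L^p$. By (a) and (b), its Hausdorff distance in $L^p$ from the set of traces of the unit ball of $H_{k,c}$ tends to zero with $\eps$. The convergence is uniform in $c$, since $\cC$ is compact. Choose $\eps(k)$ so that this distance and $\sup|\rho-\rho_0|$ are at most $1/k$. The three assertions then pass from $E$ to $H_{k,c}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M.~T. Anderson, \emph{On uniqueness and differentiability in the space of Yamabe metrics}, Commun. Contemp. Math. \textbf{7} (2005), 299--310.

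\bibitem{Ar} H. Ara\'ujo, \emph{Existence and compactness of minimizers of the Yamabe problem on manifolds with boundary}, Comm. Anal. Geom. \textbf{12} (2004), 487--510.

\bibitem{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{BR} J. Bochnak and J.-J. Risler, \emph{Sur les exposants de \L ojasiewicz}, Comment. Math. Helv. \textbf{50} (1975), 493--507.

\bibitem{BCV} B. Borquez, R. Caju and H. Van Den Bosch, \emph{Quantitative stability for Yamabe minimizers on manifolds with boundary}, arXiv:2503.09801.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CCR} A. Carlotto, O. Chodosh and Y.~A. Rubinstein, \emph{Slowly converging Yamabe flows}, Geom. Topol. \textbf{19} (2015), 1523--1568.

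\bibitem{Ch} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. \textbf{57} (1984), 154--206.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 599--615.

\bibitem{DEL} J. Dolbeault, M.~J. Esteban and M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. \textbf{206} (2016), 397--440.

\bibitem{ENS} M. Engelstein, R. Neumayer and L. Spolaor, \emph{Quantitative stability for minimizing Yamabe metrics}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 395--414.

\bibitem{E92} J.~F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. \textbf{136} (1992), 1--50.

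\bibitem{E96} J.~F. Escobar, \emph{Conformal metrics with prescribed mean curvature on the boundary}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 559--592.

\bibitem{Fr} R.~L. Frank, \emph{Degenerate stability of some Sobolev inequalities}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{39} (2022), 1459--1484.

\bibitem{FP} R.~L. Frank and J.~W. Peteranderl, \emph{Degenerate stability of the Caffarelli--Kohn--Nirenberg inequality along the Felli--Schneider curve}, Calc. Var. Partial Differential Equations \textbf{63} (2024); arXiv:2308.07917.

\bibitem{GV} G.~W. Gibbons and M.~S. Volkov, \emph{Ring wormholes via duality rotations}, Phys. Lett. B \textbf{760} (2016), 324--328.

\bibitem{GL} G. Gigante and P. Leopardi, \emph{Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces}, Discrete Comput. Geom. \textbf{57} (2017), 419--430.

\bibitem{Ho} P.~T. Ho, \emph{A note on the Sobolev trace inequality}, Proc. Amer. Math. Soc. \textbf{150} (2022), 1257--1267.

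\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An introduction to variational inequalities and their applications}, Academic Press, 1980.

\bibitem{LY} R. Lin and B. Yu, \emph{Quantitative stability for minimizing Yamabe metrics with minimal boundary}, arXiv:2605.17191.

\bibitem{Ma} F.~C. Marques, \emph{Conformal deformations to scalar-flat metrics with constant mean curvature on the boundary}, Comm. Anal. Geom. \textbf{15} (2007), 381--405.

\bibitem{MS} M. Mukherjee and U. Sarkar, \emph{One-bubble stability, reduced coefficients, and threshold compactness for the Escobar functional}, arXiv:2611.17750.

\bibitem{NP} F. Nobili and D. Parise, \emph{Quantitative stability of Sobolev inequalities on compact Riemannian manifolds}, arXiv:2405.15966.

\end{thebibliography}

\end{document}
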